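\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\PM}{pm}
\DeclareMathOperator{\cork}{corank}

\title{Perfect matchings modulo powers of two:\\ Grassmann algebra methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Starting from the expression of hafnians and permanents as Grassmann integrals, we show that these integrals are Gaussian up to corrections which are small in the $2$-adic sense. We first deduce a sharp extension of Lov\'asz's parity criterion: if the adjacency matrix of a graph has corank $r$ over $\FF_2$, then $2^{\lceil r/4\rceil}$ divides its number of perfect matchings. This answers a question of Barkley and Liu. We then determine, for every $k$, the limit law modulo $2^k$ of the number of perfect matchings of a dense random graph, and of the permanent of a random matrix. These laws are universal, and are given by Grassmann integrals with Haar distributed coefficients. The results extend to matchings which may leave vertices uncovered.
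\end{abstract}

\noindent{\bf Keywords:} Grassmann integrals, perfect matchings, hafnians, permanents, $2$-divisibility, random graphs.

\section{Introduction and motivation}

A Grassmann variable has square zero. A product of such variables therefore vanishes as soon as a vertex is used twice, which makes Grassmann integrals well suited to counting vertex-disjoint objects. Samuel \cite{Sam} used them for dimer models. Carrozza and Tanasa \cite{CT} used them to extend Stembridge's Pfaffian formulas \cite{Stem} to graphs with cycles. Their method is to write a generating function as a Grassmann integral, to let nilpotency enforce disjointness, and to read off the answer from the moments of a Gaussian measure.

We apply this idea to the arithmetic of the number $\PM(G)$ of perfect matchings of a graph $G$ of even order. Let $r$ be the corank of the adjacency matrix over $\FF_2$. By a criterion of Lov\'asz \cite[Problem 5.18]{Lov}, $\PM(G)$ is even if and only if $r>0$. Barkley and Liu \cite{BL} proved that $2^{r/2}$ divides $\PM(G)$ when $G$ has a Kasteleyn signing, for instance when it is planar. This fails in general, and they asked how the kernel affects $\PM(G)$ for an arbitrary graph.

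A companion problem is to find the distribution of $\PM(G)$ modulo $2^k$ when $G$ is random. For $k=1$ this is a question about determinants, whose limit laws are known in great generality \cite{KK,Wood,NW}. For $k\ge2$, permanents and hafnians can still be computed in polynomial time \cite{Val,HN}, with notable applications \cite{BHK}. To our knowledge, however, their limit laws were unknown even modulo $4$. Odd characteristic is a different matter, which we do not treat; see \cite{GGK,HKS}.

In this paper we solve both problems. The integral which counts perfect matchings is not Gaussian, but we prove that its cumulants of order $2t$ are divisible by $2^{t-1}$. This lets us integrate out all but $r$ of the vertices. It follows that $2^{\lceil r/4\rceil}$ always divides $\PM(G)$ (Corollary \ref{cor:div}), and that a corank $r>0$ imposes no other constraint modulo powers of two (Corollary \ref{cor:only}). For a random graph, the remaining coefficients become independent and uniform. This gives the limit law for all $k$ (Theorem \ref{thm:law}), although we do not give a rate of convergence. For example, the permanent of a large random $0$--$1$ matrix is $2$ modulo $4$ with probability tending to
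\[
\frac{11}{9}\prod_{j\ge1}(1-2^{-j})=0.35296\ldots,
\]
against $0.28878\ldots$ for the determinant. The last section allows uncovered vertices, in analogy with the free endpoints of \cite{Stem,CT}.

No embedding or orientation of the graph is needed. Apart from the classical rank distribution of uniform matrices over $\FF_2$, the proofs are self-contained.

\section{Grassmann algebras and hafnians}

\subsection{The Grassmann algebra}

We write $\ZZ_2\subset\QQ_2$ for the $2$-adic integers and numbers, $v_2$ for the valuation, and $[n]=\{1,\dots,n\}$.

\begin{definition}
Let $V$ be a finite set. The {\bf Grassmann algebra} on $V$ is the $\QQ_2$-algebra generated by pairwise anticommuting variables $\theta_i,\bar\theta_i$ ($i\in V$) of square zero. We set $x_i=\bar\theta_i\theta_i$ and $x_B=\prod_{i\in B}x_i$.
\end{definition}

The $x_i$ commute and satisfy $x_i^2=0$. We work in the subalgebra of elements $f=\sum_{B\subseteq V}f_Bx_B$. If $f_\emptyset=0$, then
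\begin{equation}\label{eq:divided}
\frac{f^t}{t!}=\sum_{\{B_1,\dots,B_t\}}f_{B_1}\cdots f_{B_t}\,x_{B_1\cup\dots\cup B_t},
\end{equation}
where the sum runs over unordered families of pairwise disjoint nonempty sets. In particular, the series $e^f$ and $\log(1+f)$ terminate.

\subsection{Berezin calculus; hafnians as Grassmann integrals}

The {\bf Berezin integral} over the pair $\theta_i,\bar\theta_i$ is denoted by $\int dx_i$. It is normalized so that $\int dx_i\,(f+x_ig)=g$ when $f$ and $g$ do not involve $x_i$. We write $\int dx_W$ for the integral over all $i\in W$. By \eqref{eq:divided},
\begin{equation}\label{eq:partitions}
\int dx_V\,e^f=\sum_{\mathcal P}\ \prod_{B\in\mathcal P}f_B,
\end{equation}
where $\mathcal P$ runs over the set partitions of $V$.

Let $A=(a_{ij})$ be a symmetric matrix of even order with zero diagonal. Its {\bf hafnian} is
\[
\haf A=\int dx_V\,e^{S_A},\qquad S_A=\sum_{i<j}a_{ij}x_ix_j .
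\]
It equals $\PM(G)$ when $A$ is the adjacency matrix of $G$, and it equals $\per C$ when $A=\left(\begin{smallmatrix}0&C\\ C^{T}&0\end{smallmatrix}\right)$. Replacing each $x_i$ by a single anticommuting variable gives the Gaussian integral for the Pfaffian, which has the same terms up to sign. The hafnian integral is thus Gaussian modulo $2$.

\section{On nearly Gaussian measures}

If some variables are integrated out of a Gaussian, the exponent remains quadratic and its matrix is replaced by a Schur complement. This section gives a $2$-adic substitute for that fact.

\begin{definition}
An {\bf action} on $V$ is an element $S=\sum_BS_Bx_B$, summed over the nonempty sets $B\subseteq V$ of even size, such that
\[
S_B\in2^{|B|/2-1}\ZZ_2 .
\]
Its {\bf matrix} $\bar S$ is the alternating matrix over $\FF_2$ with entries $S_{\{i,j\}}\bmod 2$. For $U\subseteq V$, we write $S|_U$ for the sum of the terms with $B\subseteq U$.
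\end{definition}

For instance, $S_A$ is an action whenever $A$ has entries in $\ZZ_2$. Its matrix is the reduction $\bar A$ of $A$.

\begin{lemma}\label{lem:out}
Let $S$ be an action on $V=W\sqcup U$ such that $\bar S_{WW}$ is invertible. Then
\[
\int dx_W\,e^S=c\,e^{S'},
\]
where $c$ is a unit of $\ZZ_2$ and $S'$ is an action on $U$ with matrix
\[
\bar S'=\bar S_{UU}-\bar S_{UW}\,\bar S_{WW}^{-1}\,\bar S_{WU}.
\]
In particular, $\cork\bar S'=\cork\bar S$. Moreover, $c$ and $S'-S|_U$ do not depend on $S|_U$.
\end{lemma}

\begin{proof}
Set $\nu(f)=\min_B\big(v_2(f_B)-|B|/2\big)$. Then $\nu(fg)\ge\nu(f)+\nu(g)$. By \eqref{eq:divided}, we also have $\nu(f^t/t!)\ge t\nu(f)$ when $f_\emptyset=0$. The actions are the even elements without constant term for which $\nu\ge-1$.

Suppose first that $W=\{u,v\}$. Write
\[
S=F+x_uP+x_vQ+x_ux_v(c+T),
\]
where $F,P,Q,T$ involve neither $x_u$ nor $x_v$ and have no constant term. Here $c=S_{\{u,v\}}$ is a unit, $\nu(P),\nu(Q)\ge-\frac12$, and $\nu(T)\ge0$. The integral equals $e^F(c+T+PQ)$. Hence
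\[
S'-F=\log\Big(1+\frac{T+PQ}{c}\Big)
=\sum_{a+b\ge1}\frac{(-1)^{a+b-1}}{c^{a+b}}\,(a+b-1)!\;b!\;\frac{T^a}{a!}\,\frac{P^b}{b!}\,\frac{Q^b}{b!}.
\]
The terms with $b=0$ have $\nu\ge0$. For $b\ge1$, the integer $(a+b-1)!\,b!$ is a multiple of
\[
(b-1)!\,b!=\prod_{j=2}^{b}j(j-1),
\]
and so of $2^{b-1}$. Such a term has $\nu\ge(b-1)-b=-1$. All terms are even, so $S'$ is an action. Its quadratic coefficients are
\[
S'_{\{i,j\}}=S_{\{i,j\}}+c^{-1}\big(S_{\{i,j,u,v\}}+S_{\{i,u\}}S_{\{j,v\}}+S_{\{i,v\}}S_{\{j,u\}}\big).
\]
Since $S_{\{i,j,u,v\}}$ is even, they reduce to the entries of the Schur complement.

For a larger $W$, choose $u,v\in W$ with $\bar S_{uv}=1$, integrate them out, and repeat. This is possible because Schur complements can be taken in stages. The last assertion holds because $\exp(S|_U)$ factors out of the integral.
\end{proof}

Now let $S$ be an action on $W$ with $\bar S$ invertible, and put $\Gamma=\bar S^{-1}$. For commuting indeterminates $y=(y_i)_{i\in W}$, set
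\[
M(y)=\frac{\int dx_W\exp\big(S+\sum_iy_ix_i\big)}{\int dx_W\,e^S},\qquad L(y)=\log M(y).
\]
The {\bf cumulants} of $S$ are the symmetric multilinear forms
\[
K_d(b_1,\dots,b_d)=\partial_{b_1}\cdots\partial_{b_d}L(0),\qquad b_j\in\ZZ_2^W .
\]
They vanish for odd $d$, because $M$ is even.

Attach a set $U$ of new vertices, with arbitrary rows $a_u\in\ZZ_2^W$, by forming the action $S+\sum_{u,i}a_{ui}x_ux_i$. Integrating out $W$ gives $S'=L(\sum_ua_ux_u)$, that is,
\begin{equation}\label{eq:cumulant}
S'_B=K_{|B|}(a_u:u\in B).
\end{equation}
By Lemma \ref{lem:out}, $K_{2t}$ therefore takes its values in $2^{t-1}\ZZ_2$. We obtain multilinear forms over $\FF_2$,
\[
\kappa_{2t}=2^{1-t}K_{2t}\bmod2,\qquad\text{with}\quad\kappa_2(b,b')=b^{T}\Gamma b'.
\]
Some values of the higher forms can also be expressed through $\Gamma$. Let $e_i$ denote the standard basis vectors.

\begin{lemma}\label{lem:chain}
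For $m\ge1$, $v_1,\dots,v_m\in W$ and $b,b'\in\FF_2^W$,
\[
\kappa_{2m+2}(b,e_{v_1},e_{v_1},\dots,e_{v_m},e_{v_m},b')
=\sum_{\sigma\in\mathfrak S_m}(\Gamma b)_{v_{\sigma(1)}}\,\Gamma_{v_{\sigma(1)}v_{\sigma(2)}}\cdots\Gamma_{v_{\sigma(m-1)}v_{\sigma(m)}}\,(\Gamma b')_{v_{\sigma(m)}} .
\]
\end{lemma}

\begin{proof}
Since $x_i^2=0$, the polynomial $M$ is affine in each $y_i$. Thus $\partial_i^2L=-(\partial_iL)^2$. Take $i=v_m$ and differentiate along the other $2m$ arguments. Leibniz's rule gives a sum over the subsets $X$ of these $2m$ slots, in which $X$ and its complement $X^c$ contribute equally. After division by $2^m$, the left-hand side of the lemma becomes
\[
\sum_X\kappa_{|X|+1}(e_i,X)\,\kappa_{|X^c|+1}(e_i,X^c),
\]
where $X$ has odd size and contains the slot of $b$.

Suppose that $X$ separates the two slots of some $v_j$. Exchanging them, for the least such $j$, gives another set with the same contribution. These terms cancel modulo $2$. Each remaining $X$ consists of $b$ and of whole pairs, and by parity $b'$ lies in $X^c$. By induction, its term is the sum over the orderings in which exactly the pairs of $X$ precede $v_m$.
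\end{proof}

\section{Lov\'asz's criterion for higher powers of two}

For a nonempty set $B$ of even size, put $w(B)=\max(1,|B|/2-1)$. An action $S$ has zero matrix exactly when $S_B\in2^{w(B)}\ZZ_2$ for all $B$.

\begin{theorem}\label{thm:div}
Let $S$ be an action on a set $V$ of even size, and let $r=\cork\bar S$. Then $\int dx_V\,e^S$ is divisible by $2^{\lceil r/4\rceil}$. It is a unit if $r=0$.
\end{theorem}

\begin{proof}
Let $W$ index a basis of the row space of $\bar S$. Since $\bar S$ is symmetric, $\bar S_{WW}$ is invertible. By Lemma \ref{lem:out}, the integral is a unit times $\int dx_U\,e^{S'}$, where $|U|=r$ and $\bar S'=0$. We have $w(B)\ge|B|/4$ for every $B$. Each term of the expansion \eqref{eq:partitions} therefore has valuation at least $r/4$.
\end{proof}

\begin{corollary}\label{cor:div}
If $G$ has even order and its adjacency matrix has corank $r$ over $\FF_2$, then $2^{\lceil r/4\rceil}$ divides $\PM(G)$. If a square integer matrix $C$ has corank $\rho$ over $\FF_2$, then $2^{\lceil\rho/2\rceil}$ divides $\per C$.
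\end{corollary}

\begin{example}
The graph $K_{3,3}$ has $r=4$ and six perfect matchings. The $4$-cycle has $r=2$ and two perfect matchings. Disjoint unions of copies of $K_{3,3}$ and at most one $4$-cycle show that both exponents are optimal for every corank.
\end{example}

\section{On random multilinear forms}

Let $f$ be a multilinear form on a product of finite-dimensional spaces over $\FF_2$. Its {\bf bias} \cite{GW} is $\beta(f)=\EE(-1)^f$, for independent uniform arguments. Averaging over one chosen argument first shows that $\beta(f)$ is the probability that $f$ vanishes identically in that argument. Consequently, restricting arguments to subspaces cannot decrease the bias, as observed by Lovett \cite{Lovett}.

\begin{lemma}\label{lem:diag}
Suppose that $f$ has at least three arguments and is symmetric in the first two. Then $f^\Delta(y,\dots)=f(y,y,\dots)$ is multilinear, and $\beta(f)\le3\,\beta(f^\Delta)^{1/3}$.
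\end{lemma}

\begin{proof}
The form $f^\Delta$ is additive in $y$, because the cross terms cancel in characteristic $2$. By Jensen's inequality, it suffices to prove the bound when all arguments after the third are fixed.

Consider the linear maps $\tau_z:y\mapsto f(z,y,\cdot)$ and $\Delta:y\mapsto f(y,y,\cdot)$. If $\Delta$ has rank $s$, then $\beta(f^\Delta)=2^{-s}$. The event $f(y,y',\cdot)=0$ has probability $\beta(f)$. It can be written in three equivalent ways:
\[
\tau_y(y')=0,\qquad\tau_{y'}(y)=0,\qquad(\Delta+\tau_{y+y'})(y)=0 .
\]
The three maps sum to $\Delta$, so one of them has rank at least $s/3$. In each case, the vector is uniform and independent of the map applied to it. A union bound gives $\beta(f)\le3\cdot2^{-s/3}$.
\end{proof}

Fix $0<\varepsilon\le\frac12$. A random element of $\ZZ_2$ or $\FF_2$ is {\bf $\varepsilon$-balanced} if each parity has probability at least $\varepsilon$. Let $b$ be a vector over $\FF_2$ with independent $\varepsilon$-balanced coordinates, and let $H$ be a subspace of codimension $s$. Then
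\begin{equation}\label{eq:odl}
\PP(b\in H)\le(1-\varepsilon)^s,
\end{equation}
since on $H$ some $s$ coordinates are determined by the others. This is Odlyzko's bound \cite{Odl}. We combine it with the usual Cauchy--Schwarz argument \cite{BNS}. Much more general statements of this kind are proved in \cite{GK}.

\begin{lemma}\label{lem:equi}
Let $K$ be a $d$-linear form with coefficients in $\ZZ_2$, where $d\ge2$, and let $f$ be its reduction modulo $2$. Let $a_1,\dots,a_d$ be vectors whose coordinates are all independent and $\varepsilon$-balanced. Let $\zeta$ be a nontrivial character of $\ZZ/2^k\ZZ$. For each $j$, let $\varphi_j$ be a function of modulus at most $1$ of the vectors other than $a_j$. Then
\[
\Big|\EE\Big[\zeta\big(K(a_1,\dots,a_d)\big)\prod_j\varphi_j\Big]\Big|\le\beta(f)^\gamma,
\]
where $\gamma>0$ depends only on $d,k,\varepsilon$.
\end{lemma}

\begin{proof}
Apply the Cauchy--Schwarz inequality once for each $j$, which removes $\varphi_j$ and duplicates $a_j$. The $2^d$-th power of the left-hand side is then at most
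\[
\Theta=\EE\,\zeta\big(K(b_1,\dots,b_d)\big),\qquad b_j=a_j-a_j',
\]
where the $a_j'$ are independent copies of the $a_j$. The coordinates of the $b_j$ are again $\varepsilon$-balanced.

Fix $b_1,\dots,b_{d-1}$ and put $c_i=K(b_1,\dots,b_{d-1},e_i)$. The average over $b_d$ is $\prod_i\EE\,\zeta(c_ib_{d,i})$, and each factor lies in $[0,1]$. If $c_i$ is odd, the factor is at most $1-\eta$, where $\eta=\varepsilon(1-\cos(2\pi/2^k))$. Let $J$ contain each index independently with probability $\eta$. We obtain
\[
\Theta\le\PP\big(f(b_1,\dots,b_{d-1},\cdot)\text{ vanishes on }\FF_2^J\big).
\]

Put $\alpha=-\log_2(1-\eta/2)\in(0,1]$, and note that $\eta/2\le\varepsilon$. Let $b$ have independent $(\eta/2)$-balanced coordinates, let $z$ be uniform, and let $H$ be a random subspace independent of both. By \eqref{eq:odl} and Jensen's inequality,
\[
\PP(b\in H)\le\PP(z\in H)^\alpha.
\]
We use this to replace $b_1,\dots,b_{d-1}$, one at a time, by uniform vectors $z_1,\dots,z_{d-1}$. It gives $\Theta\le\Theta_1^{\alpha^{d-1}}$, where
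\[
\Theta_1=\EE(-1)^{f(z_1,\dots,z_{d-1},y)}=\PP\big(f(\cdot,z_2,\dots,z_{d-1},y)=0\big)
\]
and $y$ is uniform on $\FF_2^J$. The coordinates of $y$ are independent, and equal to $1$ with probability $\eta/2$. One more replacement gives $\Theta_1\le\beta(f)^\alpha$. We may thus take $\gamma=(\alpha/2)^d$.
\end{proof}

\section{The limit law for random graphs}

We treat two models together, on the vertex set $[n]$ with $n$ even. In the {\bf general model}, every pair of distinct vertices is allowed. In the {\bf bipartite model}, a pair is allowed when its vertices have opposite parity. A set is {\bf allowed} if it is a nonempty disjoint union of allowed pairs.

A matrix or an action {\bf belongs to the model} if it is supported on allowed sets. Lemma \ref{lem:out} preserves this property. In the bipartite case, one sees this by giving $x_i$ the degree $(-1)^i$: the action and each pair integrated out have degree zero.

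Let $A=A_n$ be a random symmetric matrix of the model. We assume that its entries $a_{ij}\in\ZZ_2$, for allowed pairs $i<j$, are independent and $\varepsilon$-balanced. Their laws may vary with $i,j,n$, but $\varepsilon$ is fixed. This covers the random graph $G(n,p)$ and the random bipartite graph for fixed $0<p<1$.

For a \emph{uniform} matrix of the model over $\FF_2$, the law of the corank converges as $n\to\infty$ to a probability distribution $(\pi_r)$ on the even integers. Its values are classical (see \cite{FG}):
\begin{align*}
\text{general model:}&& \pi_r&=\pi_0\,\frac{2^r}{\prod_{j=1}^r(2^j-1)},& \pi_0&=\prod_{j\ge1}(1-2^{1-2j});\\
\text{bipartite model:}&& \pi_{2\rho}&=\pi_0\,\frac{2^{-\rho^2}}{\prod_{j=1}^\rho(1-2^{-j})^2},& \pi_0&=\prod_{j\ge1}(1-2^{-j}).
\end{align*}

\begin{definition}
For even $r\ge2$, choose independent variables $\xi_B$, one for each allowed set $B\subseteq[r]$, with $\xi_B$ Haar distributed on $2^{w(B)}\ZZ_2$. Set
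\[
Z_r=\int dx_{[r]}\,\exp\Big(\sum_B\xi_Bx_B\Big).
\]
Let $Z_0$ be a Haar distributed unit of $\ZZ_2$.
\end{definition}

The actions of the model on $[m]$ form a compact additive group. We first compute the integral of a Haar distributed element.

\begin{lemma}\label{lem:haar}
The law of $Z_r$ is invariant under multiplication by units. Let $m\ge2$ be even, and let $S$ be a Haar distributed action of the model on $[m]$. Given that $\cork\bar S=r$, the integral $\int dx_{[m]}\,e^S$ has the law of $Z_r$.
\end{lemma}

\begin{proof}
Multiply by a unit all coefficients whose index set contains the vertex $1$. This multiplies the integral by that unit, and preserves both the Haar measure and the matrix of the action. The invariance follows. So does the case $r=0$, since the integral is then a unit by Theorem \ref{thm:div}.

For $r\ge2$, condition on $\bar S$, and choose $W$ and $U$ as in the proof of Theorem \ref{thm:div}. In the bipartite model, $W$ has equally many odd and even vertices, and hence so does $U$. Let $\mathcal S_0$ be the group of actions of the model on $U$ with zero matrix. Condition also on all coefficients outside $S|_U$. Then $S|_U$ is uniform on a coset of $\mathcal S_0$. By Lemma \ref{lem:out}, the unit $c$ is now fixed, and $S'$ is a fixed translate of $S|_U$ which lies in $\mathcal S_0$. Thus $S'$ is Haar distributed on $\mathcal S_0$, and the integral has the law of $cZ_r$.
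\end{proof}

For even $N\le n$, let $A[N]$ be the restriction of $A$ to $[N]$. Let $\mathcal E_N$ be the event that $A[N]$ is invertible modulo $2$.

\begin{lemma}\label{lem:return}
For every $\delta>0$ there is an even $h=h(\delta,\varepsilon)$ with the following property. If $N$ is even and $N+h\le n$, then one of $\mathcal E_N,\mathcal E_{N+2},\dots,\mathcal E_{N+h}$ occurs with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Let $2\rho_j$ be the corank of $A[2j]$ modulo $2$. A new vertex changes the corank by at most one. It lowers the corank if its row is not orthogonal to the kernel. For each of the vertices $2j+1$ and $2j+2$, the kernel contains a space of dimension at least $\rho_j$ supported on the allowed neighbours of that vertex. In the bipartite model, these spaces are the even and the odd part of the kernel of $\bar A[2j]$. Hence $|\rho_{j+1}-\rho_j|\le1$ and, by \eqref{eq:odl},
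\[
\PP\big(\rho_{j+1}=\rho_j-1\,\big|\,A[2j]\big)\ge q(\rho_j),\qquad q(\rho)=\big(1-(1-\varepsilon)^\rho\big)^2 .
\]
It follows that
\[
\EE\big(2^{\rho_{j+1}}\,\big|\,A[2j]\big)\le\big(2-\tfrac32q(\rho_j)\big)2^{\rho_j}\le\tfrac34\,2^{\rho_j}+C_\varepsilon
\]
for some constant $C_\varepsilon$. As $\rho_0=0$, the expectations $\EE\,2^{\rho_j}$ are bounded. There is thus an $R=R(\delta,\varepsilon)$ such that $\rho_{N/2}\le R$ with probability at least $1-\delta/2$.

From that time on, divide the process into attempts. An attempt stops when $\rho_j$ reaches $0$ or fails to decrease. Each attempt reaches $0$ with conditional probability at least $q_*=\prod_{\rho\ge1}q(\rho)>0$. A failed attempt raises the starting level by at most one, so $l$ attempts take at most $l(R+l)$ steps. Choose $l$ with $(1-q_*)^l\le\delta/2$, and set $h=2l(R+l)$.
\end{proof}

Fix $k\ge1$ and an even $m\ge2$, with $N+m\le n$. On $\mathcal E_N$, integrate $[N]$ out of $S_{A[N+m]}$. This gives an action $S'$ on $U=\{N+1,\dots,N+m\}$. For allowed $B\subseteq U$, put
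\[
s_B=2^{1-|B|/2}S'_B\bmod2^k .
\]
Let $D_{N,m}$ be the total variation distance between the conditional law of $(s_B)$ given $A[N]$ and the uniform law. Set $D_{N,m}=0$ outside $\mathcal E_N$.

\begin{lemma}\label{lem:uniform}
As $N\to\infty$, we have $\EE\,D_{N,m}\to0$, uniformly over the laws of the entries.
\end{lemma}

\begin{proof}
Let $\kappa_{2t}$ and $\Gamma$ be those of the action $S_{A[N]}$. In the general model, set $F_j=\FF_2^{N}$ for all $j$. In the bipartite model, let $F_j$ consist of the vectors supported on vertices of the same parity as $j$. Let $\beta_t$ be the bias of $\kappa_{2t}$ on $F_0^t\times F_1^t$.

\emph{Step 1: Fourier coefficients.} Let $a_u$ be the row of $u\in U$, restricted to $[N]$. By \eqref{eq:cumulant}, $S'_B=K_{|B|}(a_u:u\in B)$, with the additional term $a_{uu'}$ when $B=\{u,u'\}$.

Consider a nontrivial character $\prod_B\zeta_B(s_B)$. Choose $B$ maximal under inclusion among the sets with $\zeta_B$ nontrivial. Condition on all entries except those of the rows $a_u$ with $u\in B$. Every other nontrivial factor omits at least one of these rows. Lemma \ref{lem:equi} therefore bounds the Fourier coefficient by $\beta_{|B|/2}^{\,\gamma}$.

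The number of characters depends only on $k$ and $m$. It thus suffices to show, for each fixed $t$, that $\beta_t\mathbf 1_{\mathcal E_N}\to0$ in probability. For $t=1$, the invertibility of $\Gamma$ gives $\beta_1\le2^{-N/2}$. Using only the characters supported on pairs, we already obtain:
\begin{itemize}
\item[$(*)$] For each fixed $m$, on $\mathcal E_N$, the conditional law of the Schur complement $\bar S'$ is within $o(1)$ of the uniform law on the matrices of the model.
\end{itemize}

\emph{Step 2: induced paths force a small bias.} Let $t\ge2$, and regard $\Gamma$ as a graph. Call it $\ell$-rich if it has distinct vertices $v_{i,j}$ ($1\le i\le\ell$, $1\le j\le t-1$), with $v_{i,j}\equiv j\bmod2$, which induce exactly the $\ell$ paths $v_{i,1}v_{i,2}\cdots v_{i,t-1}$. Suppose that this is so.

By symmetry, we may view $\kappa_{2t}$ as a form on $F_0\times F_1^2\times\dots\times F_{t-1}^2\times F_t$. Applying Lemma \ref{lem:diag} to each of the $t-1$ pairs gives $\beta_t\le3^{3/2}\beta(g)^{3^{1-t}}$, where
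\[
g(b,y_1,\dots,y_{t-1},b')=\kappa_{2t}(b,y_1,y_1,\dots,y_{t-1},y_{t-1},b').
\]
Restrict $y_j$ to be supported on the vertices $v_{i,j}$. Restrict $b$ and $b'$ so that $\Gamma b$ is supported on the $v_{i,1}$, and $\Gamma b'$ on the $v_{i,t-1}$. In the bipartite model, $\Gamma$ exchanges $F_0$ and $F_1$, so all such vectors $b,b'$ lie in the required spaces. Only the identity ordering survives in Lemma \ref{lem:chain}, and $g$ restricts to
\[
\sum_{i=1}^{\ell}(\Gamma b)_{v_{i,1}}\,(y_1)_{v_{i,1}}\cdots(y_{t-1})_{v_{i,t-1}}\,(\Gamma b')_{v_{i,t-1}} .
\]
The variables in this sum are independent uniform bits. Hence $\beta(g)\le(1-2^{-t})^\ell$, and $\beta_t$ is arbitrarily small when $\ell$ is large.

\emph{Step 3: such paths exist.} Fix $\ell$ and $\delta>0$, and take $h$ from Lemma \ref{lem:return}. Choose an even $m_1$ such that a uniform matrix of the model, of any even order at least $m_1$, is $\ell$-rich with probability at least $1-\delta$. This is possible because disjoint blocks of vertices give independent trials.

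Let $\tau$ be the least even $N'\in[N-m_1-h,\,N-m_1]$ for which $\mathcal E_{N'}$ occurs. It exists with probability at least $1-\delta$, and the event $\tau=N'$ depends only on $A[N']$. Let $\Sigma$ be the Schur complement of $\bar A[\tau]$ in $\bar A[N]$. By $(*)$, its law given $\tau$ is within $o(1)$ of uniform.

On $\mathcal E_N$, the matrix $\Sigma$ is invertible and $\Sigma^{-1}$ is a principal submatrix of $\Gamma$. Inversion permutes the invertible matrices of the model. The probability that $\mathcal E_N$ occurs and $\Gamma$ is not $\ell$-rich is therefore at most $2\delta+o(1)$. As $\delta$ and $\ell$ are arbitrary, the lemma follows.
\end{proof}

These three lemmas yield our main theorem.

\begin{theorem}\label{thm:law}
In either model, for every $k\ge1$, every even $r\ge0$ and every integer $z$,
\[
\lim_{\substack{n\to\infty\\ n\text{ even}}}\PP\big(\cork\bar A_n=r,\ \ \haf A_n\equiv z\bmod2^k\big)=\pi_r\,\PP\big(Z_r\equiv z\bmod2^k\big).
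\]
In particular, $\haf A_n$ converges in law in $\ZZ_2$ to the mixture of the $Z_r$ with weights $\pi_r$, whatever the laws of the entries.
\end{theorem}

\begin{proof}
Fix $\delta>0$ and take $h$ from Lemma \ref{lem:return}. Choose an even $m\ge2$ such that, for every even $m'\ge m$, the corank of a uniform matrix of the model of order $m'$ is within $\delta$ of $(\pi_r)$ in total variation.

Let $\tau$ be the least even $N\in[n-m-h,\,n-m]$ for which $\mathcal E_N$ occurs. On the event $\tau=N$, Lemma \ref{lem:out} gives
\[
\haf A=c\int dx_U\,e^{S'},\qquad\cork\bar A=\cork\bar S',
\]
where $U=[n]\setminus[N]$. Both the event and the unit $c$ are determined by $A[N]$. The corank and the residue of $\haf A$ modulo $2^k$ are determined by $c$ and the $s_B$.

We may therefore replace $S'$ by an independent Haar distributed action, at a total cost of at most $\sum_N\EE\,D_{N,n-N}$ in total variation. This sum has a bounded number of terms, and tends to zero by Lemma \ref{lem:uniform}. Lemma \ref{lem:haar} now shows that the probability in the statement is within $2\delta+o(1)$ of the claimed limit.
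\end{proof}

\begin{example}
For $r=2,4,6$, the term $\xi_{[r]}$ makes $Z_r$ Haar distributed on $2^{\lceil r/4\rceil}\ZZ_2$. For $r\ge6$, $Z_r$ is divisible by $4$. The limit laws modulo $4$ are therefore:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
\text{residue}&1\text{ or }3\text{ (each)}&2&0\\ \hline
\text{general}&\frac12\pi_0\approx0.20971&\frac{218}{315}\pi_0\approx0.29027&1-\frac{533}{315}\pi_0\approx0.29031\\
\text{bipartite}&\frac12\pi_0\approx0.14439&\frac{11}{9}\pi_0\approx0.35296&1-\frac{20}{9}\pi_0\approx0.35825
\end{array}
\]
The pattern breaks at $r=8$. Modulo $2$, $Z_8/4$ is the sum of $(\xi_B/2)(\xi_{B^c}/2)$ over the splittings of $[8]$ into two allowed sets of size $4$. There are $35$ of these in the general model and $18$ in the bipartite one. Thus $Z_8/4$ is even with probability $\frac12+2^{-36}$ and $\frac12+2^{-19}$ respectively.
\end{example}

The theorem also completes the answer to the question of Barkley and Liu.

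\begin{corollary}\label{cor:only}
Let $r\ge2$ be even, let $k\ge1$, and let $z$ be a multiple of $2^{\lceil r/4\rceil}$. There is a bipartite graph $G$ of corank $r$ over $\FF_2$ such that $\PM(G)\equiv z\bmod2^k$.
\end{corollary}

\begin{proof}
Cut $[r]$ into $\lceil r/4\rceil$ intervals of size $4$ or $2$. Give these intervals even values $\xi_B$ with product $z$, and set all other $\xi_B$ to zero. Then $Z_r=z$. By continuity, $\PP(Z_r\equiv z\bmod2^k)>0$. Apply Theorem \ref{thm:law} to a uniform random bipartite graph.
\end{proof}

\section{A generalization}

The limit law survives the addition of any deterministic action.

\begin{theorem}\label{thm:gen}
For each even $n$, let $S^0$ be a deterministic action of the model on $[n]$, and put $S=S^0+S_{A_n}$. Then Theorem \ref{thm:law} holds with $\bar S$ in place of $\bar A_n$, and $\int dx_{[n]}\,e^S$ in place of $\haf A_n$.
\end{theorem}

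\begin{proof}
A constant shift keeps an entry $\varepsilon$-balanced, so we may absorb the quadratic part of $S^0$ into $A_n$. Repeat the previous section with $S|_{[N]}$ in place of $S_{A[N]}$. The only change is in Step 1 of Lemma \ref{lem:uniform}, where we used the formula for $S'_B$.

The row $a_u$ enters the action only through the product $x_u\sum_ia_{ui}x_i$. Hence $S'_B$ does not depend on $a_u$ for $u\notin B$, and is affine in each $a_u$ with $u\in B$. Its component which is linear in all these rows uses up every $x_u$ with $u\in B$. That component is therefore the cumulant $K_{|B|}(a_u:u\in B)$ of $S|_{[N]}$.

Each other multihomogeneous component omits a row. It is an alternating sum of values of $S'_B$ with some rows set to zero, so it lies in $2^{|B|/2-1}\ZZ_2$. These components can thus be included in the functions $\varphi_j$ of Lemma \ref{lem:equi}, and the bound on the Fourier coefficients is unchanged.
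\end{proof}

In \cite{CT}, paths are allowed to end anywhere in a set $I$ by adding to the exponent a quadratic term supported on $I$. Modulo $2$, its matrix $B^I$ has entry $1$ at the pairs of distinct vertices of $I$, and $0$ elsewhere. The same matrix governs uncovered vertices. Let $\PM(G,I)$ be the number of matchings of $G$ which cover every vertex outside $I$.

\begin{corollary}
Let $G$ have even order and adjacency matrix $A$, and let $r=\cork(\bar A+B^I)$. Then $2^{\lceil r/4\rceil}$ divides $\PM(G,I)$. For $G=G(n,p)$ with $n$ even and $0<p<1$ fixed, and for any deterministic sets $I\subseteq[n]$, the number $\PM(G,I)$ has the same limit law in $\ZZ_2$ as $\PM(G)$.
\end{corollary}

\begin{proof}
By \eqref{eq:divided}, $\cosh(\sum_{i\in I}x_i)$ is the sum of $x_B$ over the even subsets $B\subseteq I$. Therefore
\[
\PM(G,I)=\int dx_V\,e^{S^0+S_A},\qquad S^0=\log\cosh\Big(\sum_{i\in I}x_i\Big).
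\]
For $B\subseteq I$ we have $S^0_B=d_{|B|}$, where $d_j$ is the $j$-th derivative of $g=\log\cosh$ at $0$. The equation $g''=1-(g')^2$ gives $d_2=1$ and
\[
d_{2t}=-\sum_{j\text{ odd}}\binom{2t-2}{j}\,d_{j+1}\,d_{2t-1-j}\qquad(t\ge2).
\]
These binomial coefficients are even, so $2^{t-1}$ divides $d_{2t}$ by induction. Thus $S^0$ is an action with matrix $B^I$, and Theorems \ref{thm:div} and \ref{thm:gen} apply.
\end{proof}

For $I=V$, the corollary concerns the total number of matchings, and $r$ is the corank of the complement of $G$. For the complete graph of even order $n$, it recovers the classical fact that $2^{\lceil n/4\rceil}$ divides the number of involutions of $[n]$ \cite{CHM}.

\end{document}
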